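\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hausdorff measures of sets of fast points]
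{Hausdorff measures of sets of fast points of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a fractional Brownian motion of index $H\in(0,1)$. Given a function
$\varphi$, let $F_\varphi$ be the set of times $t$ such that
$|X(t+h)-X(t)|>h^H\varphi(h)$ for arbitrarily small $h>0$.

We prove an integral test which decides, for every analytic set $E$ and every
dimension function $f$, whether the Hausdorff $f$-measure of $E\cap F_\varphi$ is
zero or full. The integrals of Kolmogorov and of Chung, Erd\H os and Sirao are
its two extreme cases. As a consequence we find the Hausdorff dimension of the
set of $\lambda$-fast points in an arbitrary analytic set, which the work of
Khoshnevisan, Peres and Xiao left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper determines the size of the set of times, inside a prescribed set, at
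which a Gaussian path moves unusually fast. We first review the classical
results. Let $X$ be a fractional Brownian motion of index $H\in(0,1)$, that is,
a continuous centred Gaussian process with $X(0)=0$ and
$\EE(X(t)-X(s))^2=|t-s|^{2H}$. Brownian motion is the case $H=1/2$. For a
function $\varphi$ which increases to infinity as $h\downarrow0$, the set of
$\varphi$-fast points is
\[
F_\varphi:=\bigl\{t\in[0,1): |X(t+h)-X(t)|>h^H\varphi(h)
\text{ for arbitrarily small }h>0\bigr\}.
\]
For Brownian motion, Kolmogorov's test \cite{E42} says that $F_\varphi$ is
Lebesgue null or full according as the first of the integrals
\begin{equation}\label{classical}
\int_0\varphi(h)e^{-\varphi(h)^2/2}\,\frac{dh}{h},
\qquad
\int_0\varphi(h)^3e^{-\varphi(h)^2/2}\,\frac{dh}{h^2}
\end{equation}
converges or diverges. Chung, Erd\H os and Sirao \cite{CES59} showed that the
second integral decides whether $\sqrt h\,\varphi(h)$ is a uniform modulus of
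continuity. Watanabe \cite{W70} and K\^ono \cite{K70} extended such tests to other
Gaussian processes.

Between the two thresholds, $F_\varphi$ is a non-empty null set. Orey and Taylor
\cite{OT74} began the study of its size. They considered
\[
F(\lambda):=\Bigl\{t\in[0,1):\limsup_{h\downarrow0}
\frac{|X(t+h)-X(t)|}{h^H\sqrt{2\log(1/h)}}\ge\lambda\Bigr\},
\qquad 0<\lambda\le1,
\]
and proved for Brownian motion that $\hdim F(\lambda)=1-\lambda^2$ almost surely.
They also studied Hausdorff measures on finer scales. Dembo, Peres, Rosen and
Zeitouni \cite{DPRZ00} sharpened their method into a general lower bound for the
Hausdorff measure of random fractals of limsup type. That bound uses one scale
at a time, and it gives a sufficient condition rather than a dichotomy.

A second line of work concerns the fast points in a given analytic set $E$.
Khoshnevisan, Peres and Xiao \cite{KPX00} showed that $F(\lambda)$ meets $E$ when
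$\pdim E>\lambda^2$ and misses $E$ when $\pdim E<\lambda^2$, where $\pdim$ is
the packing dimension. Khoshnevisan and Shi \cite{KS00} studied fast points of
fractional Brownian motion. When $\pdim E>\lambda^2$, these papers give
\begin{equation}\label{kpx}
\hdim E-\lambda^2\le\hdim\bigl(E\cap F(\lambda)\bigr)\le\pdim E-\lambda^2
\end{equation}
for Brownian motion. The same gap appears for random covering sets
\cite{JJKLSX17}. Zhang \cite{Z13} obtained an exact dimension formula for
discrete limsup fractals on spherically symmetric trees. For independently
placed sets, Durand \cite{D10} proved a zero--full law for arcs on the circle,
and J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS25} characterised the compact
sets which are hit.

To our knowledge, the following two problems have remained open, even for
Brownian motion.
\begin{enumerate}
\item[(A)] Find a necessary and sufficient condition on $\varphi$ and $f$ for the
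Hausdorff $f$-measure of $F_\varphi$ to vanish.
\item[(B)] Find $\hdim(E\cap F(\lambda))$ for an arbitrary analytic set $E$.
\end{enumerate}

\subsection{A general integral test}
We solve both problems with one theorem. Call $\varphi:(0,h_0]\to[1,\infty)$
\emph{admissible} if it is continuous and non-increasing, $\varphi(h)\to\infty$ as
$h\to0$, and $h^H\varphi(h)$ is non-decreasing. Here $0<h_0\le1$. A
\emph{dimension function} is a continuous non-decreasing function
$f:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$. We allow $f\equiv1$,
for which the Hausdorff measure $\HH^f$ is counting measure.

The times which are fast at scale $h$ occur in clusters of length about
\[
\delta(h):=h\,\varphi(h)^{-1/H},
\]
and the test examines a set at this smaller scale. For $S\subset[0,1)$ put
\begin{equation}\label{defJ}
J(S):=\int_0^{h_0}\varphi(h)^{1/H-1}e^{-\varphi(h)^2/2}\,
\HH^f_{\delta(h)}(S)\,\frac{dh}{h},
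\end{equation}
where $\HH^f_\delta$ is the usual approximation to $\HH^f$ by covers of mesh
$\delta$. We say that a set is \emph{thin} (for $\varphi$ and $f$) if it is a
countable union of sets $S$ with $J(S)<\infty$.

\begin{thm}\label{main}
Let $X$ be a fractional Brownian motion of index $H\in(0,1)$, let $\varphi$ be
admissible, let $f$ be a dimension function, and let $E\subset[0,1)$ be analytic.
Then, almost surely,
\[
\HH^f(E\cap F_\varphi)=
\begin{cases}
0&\text{if $E$ is thin},\\
\HH^f(E)&\text{if $E$ is not thin}.
\end{cases}
\]
\end{thm}

Sets of zero $\HH^f$-measure are thin, so the value in the second case is
positive. For $E=[0,1)$ the test reduces to the single integral
\[
\int_0 f\bigl(h\,\varphi(h)^{-1/H}\bigr)\,\varphi(h)^{2/H-1}
e^{-\varphi(h)^2/2}\,\frac{dh}{h^2},
\]
which answers (A); see Theorem~\ref{thmA}. When $H=1/2$, the choices $f(r)=r$
and $f\equiv1$ give the two integrals in \eqref{classical}. Problem (B) is
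answered in Theorem~\ref{thmB}, in terms of the growth rate of $\HH^s_\delta(E)$ as
$\delta\to0$.

There are two difficulties in the divergence case. The set $E$ carries no natural
measure, and the integral may diverge so slowly that unboundedly many dependent
scales must be used at once. We deal with the first by working with Hausdorff
content modulo thin sets. For the second, we spread a deterministic mass over
many scales and move it onto the fast intervals by a variance estimate. No
independence of increments is needed.

Section~2 collects the facts on contents and the Gaussian estimates. We prove
Theorem~\ref{main} for thin sets in Section~3 and for all other sets in Section~4.
Section~5 contains the solutions of (A) and (B).

\section{Preliminaries}

Until Section~5, the functions $\varphi$ and $f$ are fixed. Our conventions are these.
\begin{itemize}
\item $I=[0,1)$, and $\D$ is the family of intervals
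$[j2^{-k},(j+1)2^{-k})\subset I$. The length of $D$ is $|D|$.
\item $Z(t,h):=h^{-H}(X(t+h)-X(t))$. This is a standard normal variable.
\item $\Psi$ is the standard normal tail. Thus
$\Psi(x)\asymp e^{-x^2/2}/(1+x)$ for $x\ge0$.
\item The positive constant $c$ and the constants implied by $\ll$ and $\asymp$ may
change from line to line. They depend only on $H$ unless a subscript says otherwise.
\end{itemize}

\subsection{Hausdorff measure and content}
Recall that $\HH^f_\delta(S)$ is the infimum of $\sum_if(|I_i|)$ over the countable
covers of $S$ by intervals of length in $(0,\delta]$, and that
$\HH^f=\lim_{\delta\to0}\HH^f_\delta$. For $S\subset I$ and $\delta=2^{-k}$ define
\[
\M(S):=\inf\Bigl\{\sum_if(|D_i|):S\subset\bigcup_iD_i,\ D_i\in\D\Bigr\},
\qquad
\M_\delta(S):=\sum_{D\in\D,\ |D|=\delta}\M(S\cap D).
\]
Since $f$ is non-decreasing, $\M(S\cap D)$ can be computed with subintervals of $D$.
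Also, a subinterval of $I$ of length $r>0$ is covered by three dyadic intervals of
length at most $r$. Hence
\begin{equation}\label{compare}
\HH^f_\delta\le\M_\delta\le3\HH^f_\delta,
\qquad
\M_\delta\le\M_{\delta/2}\le2\M_\delta .
\end{equation}

The thin sets form a $\sigma$-ideal. The \emph{essential content} of $S$ is
\[
\CC(S):=\inf\{\M(S\setminus N):N\text{ thin}\}.
\]
Daviaud \cite{Da22} uses a similar notion, with the null sets of a measure in
place of the thin sets. The infimum is attained, and one thin set $N$ attains it
for any given countable family of sets $S$, because we may take the union of
minimising sequences.

\begin{lem}\label{content}
The essential content has the following properties.
\begin{enumerate}
\item It is monotone and countably subadditive, it vanishes on thin sets, and
$\CC\le\M$.
\item If $D',D''$ are the two halves of $D\in\D$, then
\[
\CC(S\cap D)=\min\bigl\{f(|D|),\ \CC(S\cap D')+\CC(S\cap D'')\bigr\}.
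\]
\item If $S_1\subset S_2\subset\cdots$, then $\CC(\bigcup_kS_k)=\lim_k\CC(S_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
After removing one thin set, it suffices to check the corresponding properties of
$\M$. Monotonicity and subadditivity are clear. For (2), a dyadic cover of
$S\cap D$ either has a member containing $D$, or splits into covers of $S\cap D'$
and $S\cap D''$.

Part (3) is the classical increasing sets lemma (see \cite{D70}), and we recall the
proof. For a disjoint family $\A\subset\D$ put $w(\A)=\sum_{D\in\A}f(|D|)$. Given
two such families, let $\A\vee\B$ consist of the maximal members of $\A\cup\B$, and
let $\A\wedge\B$ consist of the non-empty sets $D\cap D'$ with $D\in\A$, $D'\in\B$.
Then
\[
w(\A\vee\B)+w(\A\wedge\B)=w(\A)+w(\B).
\]
Choose disjoint covers $\A_k$ of $S_k$ with $w(\A_k)\le\M(S_k)+2^{-k}\epsilon$, and
put $\B_1=\A_1$ and $\B_k=\B_{k-1}\vee\A_k$. The family $\B_{k-1}\wedge\A_k$ covers
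$S_{k-1}$, so induction gives $w(\B_k)\le\M(S_k)+(1-2^{-k})\epsilon$. The maximal
members of $\bigcup_k\A_k$ cover $\bigcup_kS_k$, and any finitely many of them lie
in a single $\B_k$. Thus $\M(\bigcup_kS_k)\le\lim_k\M(S_k)+\epsilon$.
\end{proof}

\subsection{General setup}
For large $n$ put
\[
h_n:=2^{-n},\qquad \varphi_n:=\varphi(h_n),\qquad
w_n:=\varphi_n^{1/H-1}e^{-\varphi_n^2/2},
\]
and let $\delta_n$ be the power of $2$ with
$\delta(h_n)/8<\delta_n\le\delta(h_n)/4$. Admissibility gives
$\varphi_n\le\varphi_{n+1}\le2^H\varphi_n$. Therefore $(\delta_n)$ is strictly
decreasing, $h_n/\delta_n\asymp\varphi_n^{1/H}$, and
$\delta(h)\asymp\delta_n\asymp\delta_{n+1}$ for $h\in[h_{n+1},h_n]$. The function
$x^{1/H-1}e^{-x^2/2}$ decreases for large $x$, so \eqref{compare} shows that
\begin{equation}\label{series}
J(S)<\infty\iff\sum_nw_n\M_{\delta_n}(S)<\infty .
\end{equation}

The lower bound will use the dependence between scales only through the following
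property.

\begin{de}[Weakly correlated system]\label{wc}
Let $\Xi$ be a countable set. For $\xi\in\Xi$ let $D_\xi\in\D$, and let $A_\xi$ be an
event of probability $p_\xi>0$. Assume that each length $|D_\xi|$ occurs for only
finitely many $\xi$. The system $(D_\xi,A_\xi)$ is \emph{weakly correlated} if there
are constants $K,\beta>0$ and numbers $\epsilon_\xi\ge0$, tending to $0$ with
$|D_\xi|$, such that
\begin{multline}\label{var}
\Var\Bigl(\sum_\xi b_\xi\one_{A_\xi}\Bigr)\le K\sum_\xi b_\xi^2p_\xi\\
+\sum_{\xi,\zeta:\ |D_\zeta|\le|D_\xi|}\epsilon_\xi
\Bigl(1+\frac{\dist(D_\xi,D_\zeta)}{|D_\xi|}\Bigr)^{-\beta}
b_\xi p_\xi\,b_\zeta p_\zeta
\end{multline}
for every finitely supported family of numbers $b_\xi\ge0$.
\end{de}

We need three Gaussian lemmas, of a kind that is standard in the study of extremes
since Pickands \cite{P69}.

\begin{lem}\label{osc}
There is $K_0=K_0(H)$ with the following property. Let $R$ be a closed square of
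side $\delta_n$ in $[0,\infty)\times[h_n/2,2h_n]$, and let $z_0\in R$. Write
\[
Z(z)=r(z)Z(z_0)+Y(z),\qquad r(z):=\EE Z(z)Z(z_0),\qquad
\Theta:=\varphi_n\sup_{z\in R}|Y(z)|.
\]
Then $r\ge1-K_0\varphi_n^{-2}$ on $R$, the variable $\Theta$ is independent of
$Z(z_0)$, and $\PP(\Theta\ge x)\le K_0e^{-x^2/K_0}$ for $x\ge0$.
\end{lem}

\begin{proof}
For $z,z'\in R$, the triangle inequality in $L^2$ gives
\[
\|Z(z)-Z(z')\|_2\ll(|z-z'|/h_n)^H\ll\varphi_n^{-1}(|z-z'|/\delta_n)^H .
\]
This bounds $1-r(z)=\frac12\|Z(z)-Z(z_0)\|_2^2$. The field $Y$ is the projection of
$Z$ orthogonal to $Z(z_0)$. So it is independent of $Z(z_0)$, it vanishes at $z_0$,
and its increments obey the same bound.

Now rescale $R$ to the unit square, and apply to $\varphi_nY$ the following
consequence of Dudley's entropy bound and the Borell--TIS inequality
\cite[Theorems 1.3.3 and 2.1.1]{AT07}. If a continuous centred Gaussian field $G$ on
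the unit square vanishes at a point and $\|G(z)-G(z')\|_2\le K|z-z'|^H$, then
$\PP(\sup|G|\ge x)\le K'e^{-x^2/K'}$ with $K'=K'(K,H)$.
\end{proof}

\begin{lem}\label{pair}
Let $G,G'$ be jointly Gaussian standard normal variables with correlation $\rho$.
Let $1\le x\le y$ and $P:=\PP(G>x,\,G'>y)$. Then
\begin{align}
P&\ll\sqrt{\Psi(x)\Psi(y)}\;e^{-(1-\rho)y^2/32},\label{pair1}\\
|P-\Psi(x)\Psi(y)|&\ll|\rho|xy\,\Psi(x)\Psi(y)
\qquad\text{if }|\rho|xy\le1/2.\label{pair2}
\end{align}
\end{lem}

\begin{proof}
We may assume $\rho>-1$. First,
\[
P\le\Psi(y)\ll\sqrt{\Psi(x)\Psi(y)}\,e^{-(y^2-x^2)/4}.
\]
Second, $P\le\PP(G+G'>x+y)=\Psi(v)$, where $v=(x+y)/\sqrt{2+2\rho}\ge\sqrt{xy}$.
Since $2/(1+\rho)\ge1+(1-\rho)/2$, we have
\[
\frac{v^2}2\ge\frac{x^2+y^2}4-\frac{(y-x)^2}8+\frac{(1-\rho)y^2}{16}.
\]
Hence $P\ll\sqrt{\Psi(x)\Psi(y)}\,e^{(y-x)^2/8-(1-\rho)y^2/16}$. The geometric mean
of the two bounds gives \eqref{pair1}.

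The derivative of $P$ in $\rho$ is the joint density at $(x,y)$, so
\[
P-\Psi(x)\Psi(y)=\int_0^\rho\frac1{2\pi\sqrt{1-r^2}}
\exp\Bigl(-\frac{x^2-2rxy+y^2}{2(1-r^2)}\Bigr)\,dr .
\]
If $|\rho|xy\le1/2$, the integrand is $\ll e^{-(x^2+y^2)/2}\ll xy\,\Psi(x)\Psi(y)$.
\end{proof}

Let
\[
\Xi_n:=\bigl\{(s,u)\in(\delta_n\Z)^2:\ 0\le s<1,\ \tfrac54h_n\le u-s\le2h_n\bigr\}.
\]
For $\xi=(s,u)\in\Xi_n$ put $D_\xi:=[s,s+\delta_n)$ and $Z_\xi:=Z(s,u-s)$.

\begin{lem}\label{corr}
Let $\xi=(s,u)\in\Xi_n$ and $\zeta=(s',u')\in\Xi_m$ with $m\ge n$. Put
$\kappa:=\min\{H,1-H\}$ and
\[
\rho:=\EE Z_\xi Z_\zeta,\qquad
\Lambda:=2^{m-n}\Bigl(1+\frac{|s-s'|}{h_n}\Bigr),\qquad
d:=|s-s'|+|u-u'|.
\]
Then $|\rho|\ll\Lambda^{-\kappa}$ and $1-\rho\gg\min\{1,d/h_n\}^{2H}$.
\end{lem}

\begin{proof}
The covariance of the two increments is $\frac12(g(u')-g(s'))$, where
$g(t)=|t-s|^{2H}-|t-u|^{2H}$. Suppose first that $|s-s'|\le8h_n$. Then
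$|g(u')-g(s')|$ is $\ll h_m^{2H}$ if $H\le1/2$, and $\ll h_mh_n^{2H-1}$ if
$H\ge1/2$. If $|s-s'|>8h_n$, then $|g'|\ll h_n|s-s'|^{2H-2}$ on $[s',u']$. Dividing
by $(h_nh_m)^H$ gives the first assertion in each case.

For the second we use the Fourier argument for local nondeterminism (compare
\cite{P78}). We have $Z_\xi-Z_\zeta=\int X\,d\mu$, where the signed measure $\mu$ has
total mass zero. It is the sum of positive atoms at $u$ and $s'$ and negative atoms
at $s$ and $u'$, and the atoms at $u$ and $s$ have size $(u-s)^{-H}$. By the spectral
representation of $X$,
\[
2(1-\rho)=c_H\int_{\mathbb R}|\widehat\mu(\omega)|^2|\omega|^{-1-2H}\,d\omega .
\]
Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)=1$. For $a\in\mathbb R$
and $r>0$, Fourier inversion and the Cauchy--Schwarz inequality give
\[
\Bigl|\int\chi\Bigl(\frac{t-a}r\Bigr)\,d\mu(t)\Bigr|^2\ll r^{-2H}(1-\rho).
\]
If $u\ne u'$, take $a=u$ and $r=\min\{|u-u'|,u-s\}$. The test function vanishes at
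both negative atoms, so the integral is at least $(u-s)^{-H}$. This gives
$1-\rho\gg\min\{1,|u-u'|/h_n\}^{2H}$. The choice $a=s$, $r=\min\{|s-s'|,u-s\}$ gives
the same bound with $|s-s'|$.
\end{proof}

Now fix $L\ge1$, put $x_n:=\varphi_n+L/\varphi_n$, and define
\[
A_\xi:=\{Z_\xi>x_n\}\qquad(\xi\in\Xi_n).
\]
Then $p_\xi\asymp_L\varphi_n^{-1}e^{-\varphi_n^2/2}$, and each dyadic interval of
length $\delta_n$ equals $D_\xi$ for $\asymp\varphi_n^{1/H}$ elements $\xi\in\Xi_n$.
Consequently
\begin{equation}\label{sameseries}
\sum_{\xi\in\Xi_n}p_\xi\,\M(S\cap D_\xi)\asymp_Lw_n\M_{\delta_n}(S).
\end{equation}

\begin{lem}\label{system}
If $n_0$ is large enough in terms of $H$, $\varphi$ and $L$, then the system
$(D_\xi,A_\xi)$ indexed by $\Xi=\bigcup_{n\ge n_0}\Xi_n$ is weakly correlated.
\end{lem}

\begin{proof}
Assume that $\varphi_{n_0}^2\ge L$, so that $(x_n)$ is non-decreasing and
$\varphi_n\le x_n\le2\varphi_n$. By symmetry it suffices to bound from above the
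covariances of the pairs $\xi\in\Xi_n$, $\zeta\in\Xi_m$ with $m\ge n$. We use the
notation of Lemma~\ref{corr}.

\smallskip
\emph{Case 1: $\Lambda>\varphi_m^{8/\kappa}$.}
Put $\Lambda':=1+\dist(D_\xi,D_\zeta)/\delta_n$. Then
$\Lambda'\ll\varphi_m^{1/H}\Lambda$. As $\kappa\le H$, we obtain
\[
|\rho|x_nx_m\ll\varphi_m^2\Lambda^{-\kappa}\le\varphi_m^{-2}\Lambda^{-\kappa/2}
\ll\varphi_n^{-1}(\Lambda')^{-\kappa/2}.
\]
For large $n_0$ the left side is at most $1/2$. By \eqref{pair2}, these pairs are
accounted for by the second sum in \eqref{var}, with $\beta=\kappa/2$ and
$\epsilon_\xi\asymp\varphi_n^{-1}$.

\smallskip
For the remaining pairs, \eqref{pair1} and Lemma~\ref{corr} give
\[
b_\xi b_\zeta\,\PP(A_\xi\cap A_\zeta)\ll(b_\xi^2p_\xi+b_\zeta^2p_\zeta)\,k(\xi,\zeta),
\qquad
k(\xi,\zeta):=e^{-c\varphi_m^2\min\{1,d/h_n\}^{2H}} .
\]
So they are accounted for by the first sum in \eqref{var} once we show that the sums
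of $k(\xi,\zeta)$ over $\zeta$, and over $\xi$, are bounded.

\smallskip
\emph{Case 2: $\Lambda\le\varphi_m^{8/\kappa}$ and $d\ge h_n/4$.}
Here $k(\xi,\zeta)\le e^{-c\varphi_m^2}\ll\Lambda^{-3}\varphi_m^{-2/H}$. Counting grid
points, we find
\[
\sum_{\zeta\in\Xi_m}\Lambda^{-3}\ll2^{-2(m-n)}\varphi_m^{2/H},
\qquad
\sum_{\xi\in\Xi_n}\Lambda^{-3}\ll2^{-3(m-n)}\varphi_n^{2/H}.
\]
Since $\varphi_n\le\varphi_m$, both sums of $k$ are bounded by geometric series.

\smallskip
\emph{Case 3: $\Lambda\le\varphi_m^{8/\kappa}$ and $d<h_n/4$.}
If $m>n$, then $d\ge(u-s)-(u'-s')\ge h_n/4$. Hence $m=n$, and
$\zeta-\xi=(i\delta_n,j\delta_n)$ with $i,j\in\Z$. As
$\varphi_n^2(\delta_n/h_n)^{2H}\asymp1$, we have
$k(\xi,\zeta)\le e^{-c(|i|+|j|)^{2H}}$, which is summable over $\Z^2$.
\end{proof}

\section{Proof of Theorem \ref{main}: $E$ is thin}

We may assume that $J(E)<\infty$. For $D\in\D$ of length $\delta_n$, let $B(D)$ be
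the event that $|Z(t,h)|>\varphi_n$ for some $t\in\overline D$ and
$h\in[h_{n+1},h_n]$. Divide this rectangle into $\ll\varphi_n^{1/H}$ squares $R$ of
side $\delta_n$. On each of them $|Z|\le|Z(z_0)|+\Theta/\varphi_n$, in the notation
of Lemma~\ref{osc}. Moreover,
\[
\Psi(\varphi_n-x/\varphi_n)\ll e^{2x}\Psi(\varphi_n)\qquad(x\ge0).
\]
This follows from the estimate for $\Psi$ when $x\le\varphi_n^2/2$, and from
$\Psi\le1$ otherwise. By independence,
\[
\PP\bigl(\sup\nolimits_R|Z|>\varphi_n\bigr)\le2\,\EE\Psi(\varphi_n-\Theta/\varphi_n)
\ll\Psi(\varphi_n)\,\EE e^{2\Theta}\ll\Psi(\varphi_n).
\]
Hence $\PP(B(D))\ll w_n$. By \eqref{series}, the random series
\[
\sum_n\ \sum_{|D|=\delta_n}\one_{B(D)}\,\M(E\cap D)
\]
has finite mean, so it converges almost surely. Since $\varphi\ge\varphi_n$ on
$[h_{n+1},h_n]$, every point of $F_\varphi$ lies in infinitely many intervals $D$ for
which $B(D)$ occurs. Thus every tail of the series bounds $\M(E\cap F_\varphi)$, and
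$\M(E\cap F_\varphi)=0$. By \eqref{compare}, $\HH^f(E\cap F_\varphi)=0$.

\section{Proof of Theorem \ref{main}: $E$ is not thin}

The main task is to show that for every analytic set $E\subset I$ there is a thin set
$N$ such that, almost surely,
\begin{equation}\label{goal}
\HH^f(E\cap F_\varphi)\ge\tfrac13\,\HH^f(E\setminus N).
\end{equation}
For $k\ge1$, let $\UU_k$ be the family of those $D\in\D$ for which some rational $u$
satisfies
\[
0<u-t<h_0/k\quad\text{and}\quad Z(t,u-t)>\varphi(u-t)
\qquad\text{for all }t\in\overline D.
\]
Each condition $D\in\UU_k$ is an event. If $U_k$ denotes the union of $\UU_k$, then
$\bigcap_kU_k\subset F_\varphi$. We first show that intersection with $U_k$ does not
decrease essential content, and then build a Cantor set inside all the $U_k$.

\subsection{A mass distribution on the fast intervals}
In the next proof a divergent series is used to fill a set with pieces of many
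different sizes. This idea is familiar from the mass transference principle of
Beresnevich and Velani \cite{BV06}.

\begin{pro}\label{key}
Let $(D_\xi,A_\xi)_{\xi\in\Xi}$ be a weakly correlated system such that every set
$S$ with $\sum_\xi p_\xi\M(S\cap D_\xi)<\infty$ is thin. Let $\UU$ be a random
subfamily of $\D$ with union $U$, and let $\eta>0$. Suppose that
\begin{equation}\label{capture}
\PP\bigl(A_\xi\cap\{D_\xi\notin\UU\}\bigr)\le\eta\,p_\xi
\end{equation}
for all but finitely many $\xi$. Then, for every $S\subset I$,
\[
\PP\bigl(\CC(S\cap U)\ge\CC(S)/32\bigr)\ge1-4\eta .
\]
\end{pro}

\begin{proof}
By Lemma~\ref{content}(3), $\CC(S\cap U)$ is a limit of functions of finitely many
events $\{D\in\UU\}$, so it is measurable. Write $\gamma(D):=\CC(S\cap D)$, and assume
that $\gamma(I)>0$. Fix $\epsilon>0$. After discarding finitely many indices, we may
suppose that \eqref{capture} and $\epsilon_\xi\le\epsilon$ hold for all $\xi$.

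\smallskip
\underline{\em Claim 1.} \emph{There is a finitely supported family $a_\xi\ge0$ such
that}
\begin{equation}\label{flow}
a_\xi\le\epsilon\,p_\xi\gamma(D_\xi)\quad(\xi\in\Xi),\qquad
a(D):=\sum_{\xi:\,D_\xi\subset D}a_\xi\le\gamma(D)\quad(D\in\D),
\end{equation}
\emph{and $\alpha:=a(I)\ge\gamma(I)/2$.}

Enumerate $\Xi$. Start from zero and raise each $a_\xi$ in turn to the largest value
compatible with \eqref{flow}. The resulting infinite family satisfies \eqref{flow}.
Call $D$ \emph{saturated} if $a(D)=\gamma(D)$. Let $\A$ be the family of maximal
saturated intervals, and let $G$ be its union.

If $D_\xi$ lies in no saturated interval, then $a_\xi$ was stopped by the first
constraint, so $a_\xi=\epsilon p_\xi\gamma(D_\xi)$. Every other $D_\xi$ is contained in
$G$. Therefore
\[
\epsilon\sum_\xi p_\xi\,\CC\bigl((S\setminus G)\cap D_\xi\bigr)\le a(I)\le\gamma(I)<\infty .
\]
After one thin set is removed from $S\setminus G$, we may replace $\CC$ by $\M$ in
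this series. By hypothesis, $S\setminus G$ is then thin. It follows that
\[
\gamma(I)\le\sum_{D\in\A}\gamma(D)=\sum_{D\in\A}a(D)\le a(I).
\]
Keeping finitely many of the $a_\xi$ proves the claim.

\smallskip
We now make this mass random. Put
\[
b_\xi:=a_\xi/p_\xi\le\epsilon\gamma(D_\xi),\qquad
\nu(D):=\sum_{\xi:\,D_\xi\subset D}b_\xi\one_{A_\xi},
\]
so that $\EE\nu(D)=a(D)$. If $\gamma(D)>0$, the \emph{rank} of $D$ is the integer $j$
with $2^{j-1}<\gamma(D)\le2^j$. Call such an interval \emph{principal} if it equals $I$
or its parent has larger rank. The letter $T$ always denotes a principal interval.
Every $D$ with $\gamma(D)>0$ lies in some $T$ with $\gamma(T)\le2\gamma(D)$. The
principal intervals containing $D$ have distinct ranks, so
\begin{equation}\label{geom}
\sum_{T\supset D}\frac1{\gamma(T)}\le\frac4{\gamma(D)} .
\end{equation}

\smallskip
\underline{\em Claim 2.} \emph{There is $K_1=K_1(K,\beta)$ such that}
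\[
\sum_T\frac{\Var\nu(T)}{\gamma(T)}\le K_1\epsilon\alpha .
\]

Apply \eqref{var} to each $\nu(T)$. By \eqref{geom}, the first terms contribute at
most
\[
4K\sum_{\xi:\,a_\xi>0}\frac{a_\xi b_\xi}{\gamma(D_\xi)}\le4K\epsilon\alpha .
\]
For the second terms, fix $\xi$ and partition $I$ into the maximal dyadic intervals
$W$ with $|W|\le\max\{|D_\xi|,\dist(W,D_\xi)\}$. Each $W$ has length $2^j|D_\xi|$ for
some $j\ge0$, and none strictly contains $D_\xi$. There are at most six of each
length, because the parent $P$ of $W$ satisfies $\dist(P,D_\xi)<|P|$.

An interval $D_\zeta$ with $|D_\zeta|\le|D_\xi|$ lies in exactly one $W$, and then
$1+\dist(D_\xi,D_\zeta)/|D_\xi|\ge2^j$. If $T$ contains both $D_\xi$ and $D_\zeta$,
then $T\supset W$, since otherwise $W$ would strictly contain $T$ and hence $D_\xi$.
By \eqref{flow} and \eqref{geom}, the second terms belonging to $\xi$ contribute at
most
\[
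\epsilon a_\xi\sum_{W:\,a(W)>0}\Bigl(\frac{|D_\xi|}{|W|}\Bigr)^{\beta}\,
\frac{4a(W)}{\gamma(W)}\le24\,\epsilon a_\xi\sum_{j\ge0}2^{-\beta j}.
\]
Summing over $\xi$ proves the claim.

\smallskip
Call $T$ \emph{heavy} if $\nu(T)>2\gamma(T)$. Call $\xi$ \emph{good} if $a_\xi>0$, the
event $A_\xi$ occurs, $D_\xi\in\UU$, and $D_\xi$ lies in no heavy interval. Let
$\nu'(D)$ be the sum of $b_\xi$ over the good $\xi$ with $D_\xi\subset D$.

\smallskip
\underline{\em Claim 3.} \emph{With probability at least $1-4\eta-40K_1\epsilon$, we
have $\nu'(I)\ge\gamma(I)/8$.}

We have $\nu'(I)\ge\nu(I)-Y_1-Y_2$, where
\[
Y_1:=\sum_{T\text{ heavy}}\nu(T),\qquad
Y_2:=\sum_\xi b_\xi\one_{A_\xi\cap\{D_\xi\notin\UU\}} .
\]
If $T$ is heavy, then $\nu(T)-a(T)$ exceeds both $\nu(T)/2$ and $\gamma(T)$, so
$\nu(T)\le2(\nu(T)-a(T))^2/\gamma(T)$. Claim~2 therefore gives
$\EE Y_1\le2K_1\epsilon\alpha$. Its term $T=I$ gives
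$\Var\nu(I)\le2K_1\epsilon\alpha^2$. By \eqref{capture}, $\EE Y_2\le\eta\alpha$. The
inequalities of Chebyshev and Markov now yield
\[
\PP\bigl(\nu(I)<\tfrac34\alpha\bigr)\le32K_1\epsilon,\qquad
\PP\bigl(Y_1>\tfrac14\alpha\bigr)\le8K_1\epsilon,\qquad
\PP\bigl(Y_2>\tfrac14\alpha\bigr)\le4\eta .
\]
Outside these three events, $\nu'(I)\ge\alpha/4\ge\gamma(I)/8$.

\smallskip
\underline{\em Claim 4.} \emph{For every $D\in\D$ we have
$\CC(S\cap U\cap D)\ge\nu'(D)/4$.}

First note that $\nu'(D)\le4\gamma(D)$. Indeed, if $\nu'(D)>0$, choose $T\supset D$
with $\gamma(T)\le2\gamma(D)$. It contains $D_\xi$ for a good $\xi$, so it is not
heavy, and $\nu'(D)\le\nu(T)\le2\gamma(T)$.

The claim is trivial for all sufficiently short $D$, and we proceed by induction
towards longer intervals. If $D=D_\xi$ for a good $\xi$, then $D\subset U$ and the
left side is $\gamma(D)$. Otherwise $\nu'(D)$ is the sum of the values of $\nu'$ on
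the two halves of $D$. The claim then follows from Lemma~\ref{content}(2) and
$f(|D|)\ge\gamma(D)\ge\nu'(D)/4$.

\smallskip
Combining Claims 3 and 4 and letting $\epsilon\to0$ completes the proof.
\end{proof}

The constant $1/32$ can be removed. Self-improvement of this kind goes back to
Falconer's work on large intersections \cite{F94}.

\begin{lem}\label{full}
For every $S\subset I$ and $k\ge1$, almost surely $\CC(S\cap U_k)=\CC(S)$.
\end{lem}

\begin{proof}
Given $\eta>0$, choose $L$ so large that $\PP(\Theta\ge L/2-K_0)\le\eta$ in
Lemma~\ref{osc}. Consider the system of Lemma~\ref{system}. By \eqref{series} and
\eqref{sameseries}, it satisfies the first hypothesis of Proposition~\ref{key}.

To verify \eqref{capture}, let $\xi=(s,u)\in\Xi_n$, where $2h_n<h_0/k$ and
$\varphi_n^2\ge2K_0$. Apply Lemma~\ref{osc} with
\[
R=[s,s+\delta_n]\times[u-s-\delta_n,\,u-s],\qquad z_0=(s,u-s).
\]
On the event $A_\xi\cap\{\Theta<L/2-K_0\}$, every $z\in R$ satisfies
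\[
Z(z)\ge\Bigl(1-\frac{K_0}{\varphi_n^2}\Bigr)\Bigl(\varphi_n+\frac L{\varphi_n}\Bigr)
-\frac\Theta{\varphi_n}
\ge\varphi_n+\frac{L/2-K_0-\Theta}{\varphi_n}>\varphi_n .
\]
For $t\in\overline{D_\xi}$ we have $(t,u-t)\in R$ and $u-t\ge h_n$, so
$Z(t,u-t)>\varphi_n\ge\varphi(u-t)$. Thus $D_\xi\in\UU_k$ on this event. Since
$\Theta$ is independent of $A_\xi$, \eqref{capture} follows.

As $\eta$ is arbitrary, Proposition~\ref{key} shows that almost surely
\[
\CC(S\cap V)\le32\,\CC(S\cap V\cap U_k)
\]
for each of the countably many finite unions $V$ of dyadic intervals. Fix such an
outcome. Let $D_1,D_2,\dots$ be dyadic intervals which cover $S\cap U_k$ up to a thin
set, with $\sum_if(|D_i|)<\infty$. Taking $V=I\setminus\bigcup_{i\le l}D_i$, we get
\[
\CC(S)\le\sum_{i\le l}f(|D_i|)+\CC(S\cap V)
\le\sum_{i\le l}f(|D_i|)+32\sum_{i>l}f(|D_i|).
\]
Let $l\to\infty$ and take the infimum over the covers. This gives
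$\CC(S)\le\CC(S\cap U_k)$.
\end{proof}

\subsection{Cantor subset construction}
We follow the scheme of Choquet's capacitability theorem \cite[\S30]{K95}. Identify
$I$ with the set of sequences in $\Sigma=\{0,1\}^\N$ which do not end in an infinite
string of ones. Dyadic intervals become the traces on $I$ of cylinders, which are
open and compact. In this subsection, closures are taken in $\Sigma$.

We may assume $E\ne\emptyset$. The set $E$ is analytic in $\Sigma$, so
$E=\pi(\N^\N)$ for a continuous map $\pi:\N^\N\to\Sigma$. Put
\[
E(\sigma_1,\dots,\sigma_k):=\pi\{\tau\in\N^\N:\tau_i\le\sigma_i\text{ for }i\le k\}.
\]
As $\sigma_k\to\infty$, these sets increase to $E(\sigma_1,\dots,\sigma_{k-1})$. For
every infinite sequence $(\sigma_k)$,
\begin{equation}\label{closure}
\bigcap_k\overline{E(\sigma_1,\dots,\sigma_k)}\subset E .
\end{equation}
Indeed, a point of the left side is a limit of points $\pi(\tau^k)$ with
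$\tau^k_i\le\sigma_i$ for $i\le k$, and a diagonal subsequence of $(\tau^k)$ converges
in $\N^\N$.

There are only countably many sets $E(\sigma_1,\dots,\sigma_j)\cap V$ with $j\ge0$ and
$V$ a finite union of dyadic intervals. Fix an outcome for which the conclusion of
Lemma~\ref{full} holds for all these sets and all $k$. Let $D\in\D$ and
$0\le\theta<\CC(E\cap D)$. Starting from $V_0=D$, we choose integers $\sigma_k$ and
finite unions of dyadic intervals $V_k\subset V_{k-1}\cap U_k$ such that
\[
S_k:=E(\sigma_1,\dots,\sigma_k)\cap V_k\quad\text{satisfies}\quad\CC(S_k)>\theta .
\]
Suppose that $S_{k-1}$ has been chosen, with $S_0=E\cap D$. Then
$\CC(S_{k-1}\cap U_k)=\CC(S_{k-1})>\theta$. The set $S_{k-1}\cap U_k$ is an increasing
union of sets of the form required for $S_k$, so Lemma~\ref{content}(3) provides
$S_k$.

The Cantor set is
\[
K_\theta:=\bigcap_k\overline{S_k}.
\]
By \eqref{closure}, $K_\theta\subset E\subset I$. Since $\overline{V_k}\cap I=V_k$, it
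follows that $K_\theta\subset E\cap D\cap F_\varphi$. A dyadic cover of $K_\theta$ gives
a cover by open cylinders. By compactness it covers some $S_k$, so
$\M(K_\theta)\ge\theta$.

We have shown that, almost surely,
\[
\M(E\cap F_\varphi\cap D)\ge\CC(E\cap D)\qquad\text{for all }D\in\D .
\]
Choose a thin set $N$ with $\CC(E\cap D)=\M((E\setminus N)\cap D)$ for all $D\in\D$.
Summing over $|D|=\delta$ gives $\M_\delta(E\cap F_\varphi)\ge\M_\delta(E\setminus N)$.
By \eqref{compare}, this proves \eqref{goal}.

\subsection{Completion of the proof}
Suppose that $E$ is not thin, and let $N$ be as in \eqref{goal}.

\smallskip
\emph{Case 1: $\sum_nw_n<\infty$.}
By \eqref{compare} and \eqref{series}, every set of finite $\HH^f$-measure is thin.
Since $E\setminus N$ is not thin, it has infinite measure. By \eqref{goal},
$\HH^f(E\cap F_\varphi)=\infty=\HH^f(E)$.

\smallskip
\emph{Case 2: $\sum_nw_n=\infty$.}
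The sequence $\M_{\delta_n}(S)$ is non-decreasing, so \eqref{series} shows that every
thin set is $\HH^f$-null. If $\HH^f(E)=\infty$, the theorem follows from \eqref{goal}.

Now let $\HH^f(E)<\infty$. The numbers $w_n$ do not depend on $f$. So we may apply
\eqref{goal} to a singleton and the dimension function $1$, for which only the empty
set is thin. This gives $\PP(t\in F_\varphi)=1$ for each $t\in I$. By continuity, only
rational $h$ are needed in the definition of $F_\varphi$, so the condition
$t\in F_\varphi$ is jointly measurable in $t$ and the path. Fubini's theorem for the
finite measure $\HH^f|_E$ gives $\HH^f(E\setminus F_\varphi)=0$ almost surely. This
completes the proof of Theorem~\ref{main}. \qed

\section{Applications}

Only the behaviour of $\varphi$ and $f$ near zero matters, so in examples we specify
them there.

\subsection{The Hausdorff measure of the fast points}
The first application solves Problem (A).

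\begin{thm}\label{thmA}
Let $\varphi$ be admissible, and let $f$ be a dimension function such that $f(r)/r$ is
non-increasing. Put
\[
J_0:=\int_0^{h_0}f\bigl(h\,\varphi(h)^{-1/H}\bigr)\,\varphi(h)^{2/H-1}
e^{-\varphi(h)^2/2}\,\frac{dh}{h^2}.
\]
Then, almost surely,
\[
\HH^f(F_\varphi)=
\begin{cases}
0&\text{if }J_0<\infty,\\
\HH^f([0,1))&\text{if }J_0=\infty.
\end{cases}
\]
\end{thm}

\begin{proof}
If $S\subset I$ has outer Lebesgue measure $\ell$, then for $\delta\le1$,
\[
\ell f(\delta)/\delta\le\HH^f_\delta(S)\le2f(\delta)/\delta .
\]
So $J(I)\le2J_0$, and $J(S)\ge\ell J_0$ when $\ell>0$. In any countable decomposition
of $I$, some piece has $\ell>0$. Hence $I$ is thin exactly when $J_0<\infty$.
\end{proof}

\begin{rem}
Let $X$ be Brownian motion.

(1) Take $\varphi(h)=\lambda\sqrt{2\log(1/h)}$ with $0<\lambda<1$, and
$f(r)=r^{1-\lambda^2}(\log(1/r))^{-\theta}$. Then $\HH^f(F_\varphi)$ is infinite if
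$\theta\le\frac32+\lambda^2$ and zero otherwise. The dependence on $\lambda$ comes from
evaluating $f$ at $\delta(h)$ rather than at $h$.

(2) Take $\varphi(h)^2=2\log(1/h)+2a\log\log(1/h)$ and $f(r)=(\log(1/r))^{-\theta}$ with
$\theta\ge0$. Then $\HH^f(F_\varphi)$ is infinite if $a+\theta\le\frac52$ and zero
otherwise.
\end{rem}

\subsection{Fast points in a prescribed set}
For $f\equiv1$, the quantity $\HH^f_\delta(S)$ is the least number of intervals of
length $\delta$ needed to cover $S$. Theorem~\ref{main} is then an exact test for
$F_\varphi$ to meet $E$. A test with covering numbers appears in the work of
Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM06} on dynamical random walks.

To measure the intersection, define for $s\ge0$
\[
\beta_s(S):=\limsup_{\delta\to0}\frac{\log^+\HH^s_\delta(S)}{\log(1/\delta)},
\qquad
\Delta_s(E):=\inf\Bigl\{\sup_i\beta_s(S_i):E=\bigcup_{i\ge1}S_i\Bigr\},
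\]
where $\HH^s_\delta$ corresponds to $f(r)=r^s$. Thus $\beta_0$ is the upper box
dimension and $\Delta_0$ is the packing dimension. The next theorem solves
Problem (B). We use the conventions $\sup\emptyset=0$ and $\hdim\emptyset=0$.

\begin{thm}\label{thmB}
Let $E\subset[0,1)$ be analytic and $0<\lambda\le1$. Then, almost surely,
\[
\hdim\bigl(E\cap F(\lambda)\bigr)=\sup\{s\ge0:\Delta_s(E)>\lambda^2\}.
\]
In particular, this dimension is the same for all $H\in(0,1)$.
\end{thm}

\begin{proof}
Let $s_*$ be the right side, and put $\varphi^\lambda(h):=\lambda\sqrt{2\log(1/h)}$.
For $0<\lambda'<\lambda$ we have
$F_{\varphi^\lambda}\subset F(\lambda)\subset F_{\varphi^{\lambda'}}$.

Suppose that $\Delta_s(E)>\lambda^2$, and take $f(r)=r^s$ and
$\varphi=\varphi^\lambda$. Every countable decomposition of $E$ has a piece $S$ with
$\beta_s(S)>\lambda^2$. So for some $\theta>\lambda^2$ there are arbitrarily small $r$
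with $\HH^s_r(S)\ge r^{-\theta}$. For such $r$, the range $r/2\le h\le r$ contributes
$\gg r^{\lambda^2-\theta}$ to \eqref{defJ}. Hence $J(S)=\infty$ and $E$ is not thin.
Theorem~\ref{main} gives $\HH^s(E\cap F(\lambda))>0$, which proves the lower bound.

Now let $s>s'>s_*$. Since $\HH^s_\delta\le\delta^{s-s'}\HH^{s'}_\delta$, we have
\[
\Delta_s(E)\le\max\{\Delta_{s'}(E)-(s-s'),\,0\}<\lambda^2 .
\]
Choose $\lambda'<\lambda$ with $\Delta_s(E)<(\lambda')^2$, and decompose $E$ into
countably many sets $S$ with $\beta_s(S)<(\lambda')^2$. For $f(r)=r^s$ and
$\varphi=\varphi^{\lambda'}$ we have $\delta(h)=h^{1+o(1)}$, so $J(S)<\infty$ for each
piece. Theorem~\ref{main} gives $\HH^s(E\cap F(\lambda))=0$.
\end{proof}

\begin{rem}
Both inequalities in \eqref{kpx} can be strict. Let $A\subset\N$ have infinite
complement, put $q(m):=\#(A\cap[1,m])$, and let $E$ be the set of numbers whose binary
digits vanish outside $A$. The natural measure $\mu$ on $E$ gives mass at most
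$2^{-q(m)}$ to each dyadic interval of length $2^{-m}$. So for $f(r)=r^s$ and
$S\subset E$,
\[
\M_{2^{-n}}(S)\ge\mu^*(S)\inf_{m\ge n}2^{q(m)-sm},
\]
with equality for $S=E$. Theorem~\ref{thmB} then gives
\[
\hdim\bigl(E\cap F(\lambda)\bigr)=\max\Bigl\{0,\ \limsup_{n\to\infty}\,\inf_{m\ge n}
\frac{q(m)-\lambda^2n}{m}\Bigr\}.
\]
These sets correspond to the spherically symmetric trees considered in \cite{Z13}.

For instance, let $A=\N\cap\bigcup_{j\ge0}[4^j,2\cdot4^j)$ and $\lambda^2=1/3$. Then
$\hdim E=1/3$ and $\pdim E=2/3$, so \eqref{kpx} only places the dimension in
$[0,1/3]$. Writing $n=4^jx$, we find that it equals
\[
\max_{1\le x\le2}\ \min\Bigl\{\frac23-\frac2{3x},\ \frac13-\frac x{12}\Bigr\}
=\frac{3-\sqrt3}6 .
\]
\end{rem}

\end{document}
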